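\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\iso}{\cong}
\newcommand{\sm}{\wedge}
\newcommand{\xra}{\xrightarrow}
\newcommand{\upi}{{\underline \pi}}
\newcommand{\td}[1]{\langle #1\rangle}
\renewcommand{\to}{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title[Equivariant components of symmetric products]
{A short calculation of the equivariant components of symmetric products}
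\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schwede showed that the zeroth equivariant homotopy groups of the $n$-th
symmetric product of the sphere spectrum, taken for all compact Lie groups
together, are obtained from the Burnside rings by imposing a single relation.
We give a short proof. The original argument constructs a morphism of orthogonal
spectra that attaches each stage of the symmetric product filtration to the
previous one. We need no such morphism: the first homotopy global functor of
the subquotient is generated by one loop of configurations, and the boundary
of this loop is the relation.
\end{abstract}

\maketitle

\section*{Introduction}

For an inner product space $V$ with one-point compactification $S^V$, write
$Sp^n(S^V)=(S^V)^n/\Sigma_n$. These spaces are the levels of an orthogonal
spectrum $Sp^n$, and adjoining a basepoint coordinate gives inclusions
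\[ \mS\ =\ Sp^1\ \subset\ Sp^2\ \subset\ \cdots\ \subset\ Sp^\infty\ . \]
Non-equivariantly, the union $Sp^\infty$ represents integral homology, by the
theorem of Dold and Thom~\cite{dold-thom}, and the filtration is constant
on $\pi_0$. Its subquotients have been described through classifying spaces
of families of subgroups by Lesh~\cite{lesh}, and through partition complexes
by Arone and Dwyer~\cite{arone-dwyer}.

Evaluating $Sp^n$ on representations of a compact Lie group $G$ yields a
genuine $G$-spectrum, and now the filtration is far from constant on $\pi_0^G$.
As $G$ varies, the groups $\pi_0^G(Sp^n)$ are related by restrictions and
transfers, and they form a global functor $\upi_0(Sp^n)$. For $n=1$ this is the
Burnside ring global functor $\mA=\upi_0(\mS)$. Let $I_n\subset\mA$ be the global
subfunctor generated by
\[ t_n\ =\ n\cdot 1-\tr_{\Sigma_{n-1}}^{\Sigma_n}(1)\ \in\ \mA(\Sigma_n)\ , \]
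and let $I_\infty$ be the union of the $I_n$. The following result is due to
Schwede \cite[Thm.\,3.12]{schwede-symmetric}; our proof is completed in
Theorem~\ref{thm-main}.
\medskip

{\bf Theorem.}\
For $1\leq n\leq\infty$, the inclusion $i:\mS\to Sp^n$ induces an isomorphism
of global functors $\mA/I_n\iso\upi_0(Sp^n)$.
\medskip

Schwede deduces this from a global refinement of a homotopy pushout square of
Lesh \cite[Thm.\,3.8]{schwede-symmetric}. Most of the work goes into an
attaching map, whose construction he attributes to Hausmann. Ordinary collapse
maps do not commute with the structure maps of the spectra, so they are deformed
by a continuous family of positive semidefinite endomorphisms. A series of
estimates and a delicate homotopy then show that the resulting square is a
homotopy pushout, and a further homotopy evaluates the attaching map on a
generator. We know of no other proof in the literature. Hausmann and
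Ostermayr~\cite{hausmann-ostermayr} prove analogous theorems for $K$-theory,
again with an explicit representative of the attaching map.
Hausmann~\cite{hausmann} calculates all homotopy groups of $Sp^n$ rationally,
for finite groups, by means of families of configurations indexed by the
subgroup lattice.

Our observation is that the attaching map is not needed. In the exact sequence
\[ \upi_1(Sp^n/Sp^{n-1})\ \xra{\ \partial\ }\ \upi_0(Sp^{n-1})\ \to\
\upi_0(Sp^n)\ \to\ \upi_0(Sp^n/Sp^{n-1}) \]
the last term vanishes, and the first is generated by a single class
$\lambda_n$ (Proposition~\ref{prop-generator}). This class is a loop in which
$n$ points come in from infinity as the vertices of a regular simplex, collide
at the origin, and leave again along a fixed line. To find
$\partial(\lambda_n)$ we only have to lift one map, defined on one
representation sphere, so compatibility with structure maps is no longer an
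issue. Collapsing onto a small ball around each of the moving points provides
the lift, and its two ends are $\tr_{\Sigma_{n-1}}^{\Sigma_n}(1)$ and $n\cdot 1$
(Proposition~\ref{prop-boundary}).

We take from \cite{schwede-symmetric} the induction over the filtration, the
space of centered configurations, the simplex configuration, and the use of
tom Dieck's theorem on suspension spectra. That theorem is the only substantial
input, and no result of \cite{schwede-symmetric} is assumed. Besides the
attaching map, we also do without universal spaces for families and without the
classification of natural operations. The existence of the homotopy pushout
square, though not its point-set model, is recovered in Remark~\ref{rk-square}.

\section{Equivariant homotopy groups}

This section fixes notation, states the standard facts that we use, and applies
them to unreduced suspensions. General references are \cite{lms},
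\cite{mandell-may} and \cite[Ch.\,3, 4]{schwede-global}. Throughout, groups are
compact Lie groups, subgroups are closed, homomorphisms are continuous, and
representations are orthogonal and finite dimensional.

For an orthogonal $G$-spectrum $X$ and $k\geq 0$ we have
\[ \pi_k^G(X)\ =\ \colim_V\,[S^k\sm S^V,X(V)]^G\ , \]
where $V$ runs through the subrepresentations of a complete $G$-universe.
A based $G$-map $f:S^k\sm S^V\to X(V)$ defines a class $[f]$ for any
representation $V$, and stabilizing $f$ along an equivariant linear isometric
embedding does not change this class. For $H\leq G$ and a sufficiently large
$G$-representation $V$, the Thom-Pontryagin construction provides a $G$-map
$S^V\to G_+\sm_H S^V$. The transfer $\tr_H^G$ is given by extending a
representing $H$-map to $G_+\sm_H(S^k\sm S^V)$ and precomposing with this map.

An orthogonal spectrum $X$ has an underlying $G$-spectrum for every $G$.
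The restriction $\alpha^*:\pi_k^G(X)\to\pi_k^K(X)$ along $\alpha:K\to G$ lets $K$
act on a representative through $\alpha$. The global functor $\upi_0(X)$
consists of the groups $\pi_0^G(X)$ and all natural operations between them,
and $\upi_1(X)=\upi_0(\Omega X)$. We only need to know that restrictions and
transfers are among these operations. The identification of $\upi_0(\mS)$ with
the Burnside rings is due to Segal~\cite{segal} and tom Dieck~\cite{tomdieck}.

If $A\to X$ is a morphism of orthogonal $G$-spectra that is levelwise an
equivariant h-cofibration, then there is a long exact sequence of homotopy
groups for $A$, $X$ and $X/A$ \cite[Sec.\,3.1]{schwede-global}. The connecting
homomorphism $\partial$ comes from the projection of the mapping cone to
$S^1\sm A$. So it commutes with transfers, and in the case of orthogonal spectra
it is a morphism of global functors. It has the usual description on
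representatives. Suppose that a based $G$-map $h:[a,b]_+\sm S^V\to X(V)$ has
both ends $h_a$ and $h_b$ in $A(V)$, and let $\bar h:S^1\sm S^V\to X(V)/A(V)$ be
the induced map. Then, with the appropriate sign convention,
\begin{equation}\label{eq-boundary}
 \partial[\bar h]\ =\ [h_b]-[h_a]\ \in\ \pi_0^G(A)\ .
\end{equation}

\begin{construction}[Collapse maps]\label{con-collapse}
Fix $\rho>0$. For $s\in[0,1]$ define $c_s:S^V\to S^V$ by
\[ c_s(v)\ =\ \frac{v}{1-s|v|/\rho} \]
if $v\neq\infty$ and $s|v|<\rho$, and by $c_s(v)=\infty$ otherwise. This is a based
$O(V)$-equivariant homotopy from the identity to a map $c=c_1$ that collapses the
complement of the open $\rho$-ball.

Now let $T$ be a finite invariant subset of a $G$-representation $V$ whose points
have mutual distance at least $2\rho$. The collapse map $c_T:S^V\to S^V$ sends
$v$ to $c(v-p)$ if $|v-p|<\rho$ for some $p\in T$, and to $\infty$ otherwise.
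Its class is
\begin{equation}\label{eq-collapse}
 [T]\ =\ \sum_{Gp\,\subset\,T}\tr_{G_p}^G(1)\ \in\ \mA(G)\ ,
\end{equation}
with one summand for each orbit. For a single orbit this is the definition of
the transfer, and collapse maps with disjoint supports add. Thus $[T]$ depends
only on the $G$-set $T$, and $\alpha^*[T]=[\alpha^*T]$. In particular,
$t_n=n\cdot 1-[\{1,\dots,n\}]$ restricts to $t_{n-1}$ on $\Sigma_{n-1}$, so that
$0=I_1\subset I_2\subset\cdots$.
\end{construction}

For a based $G$-space $Z$, a based map $\gamma:S^k\to Z^H$ has a stable class
$\td{\gamma}\in\pi_k^H(\Sigma^\infty Z)$, represented by $\gamma\sm S^V$.
In particular, an $H$-fixed point $y$ of an unbased $G$-space $Y$ has a class
$\td{y}\in\pi_0^H(\Sigma^\infty_+Y)$. We use the following classical consequence
of the tom Dieck splitting; see \cite[Satz~2 and Sec.\,4]{tomdieck} or
\cite[V.9]{lms}.

\begin{theorem}[tom Dieck]\label{thm-tomdieck}
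For a finite $G$-CW-complex $Y$, the groups $\pi_k^G(\Sigma^\infty_+Y)$ vanish
for $k<0$, and $\pi_0^G(\Sigma^\infty_+Y)$ is generated by the classes
$\tr_H^G\td{y}$ with $H\leq G$ and $y\in Y^H$.
\end{theorem}

Let $CY$ be the cone obtained from $[0,\infty]\times Y$ by collapsing
$\{0\}\times Y$; the cone on the empty space is a point. We view $Y$ as
$\{\infty\}\times Y$ and write $Y^\diamond=(CY)_+/Y_+$ for the unreduced suspension.
Two points $y,z\in Y^H$ determine an $H$-fixed path in $CY$ from $y$ through the
apex to $z$, namely
\[ [-\infty,\infty]\ \to\ (CY)^H\ ,\qquad t\ \longmapsto\
\begin{cases} [-t,y] & \text{for $t\leq 0$,}\\
 [t,z] & \text{for $t\geq 0$.}\end{cases} \]
Its image in $Y^\diamond$ is a based loop $\gamma_{y,z}:S^1\to (Y^\diamond)^H$.

\begin{lemma}\label{lemma-loops}
Let $Y$ be a finite $G$-CW-complex with a $G$-fixed point $z$. Then
$\pi_0^G(\Sigma^\infty Y^\diamond)=0$, and $\pi_1^G(\Sigma^\infty Y^\diamond)$ is
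generated by the classes $\tr_H^G\td{\gamma_{y,z}}$ with $H\leq G$ and $y\in Y^H$.
\end{lemma}
\begin{proof}
Consider the long exact sequence of $\Sigma^\infty_+Y\to\Sigma^\infty_+CY$.
Since $CY$ is equivariantly contractible, this morphism is equivalent to the
projection $\epsilon:\Sigma^\infty_+Y\to\mS$, of which $z$ defines a section.
So $\partial$ maps $\pi_k^G(\Sigma^\infty Y^\diamond)$ isomorphically onto the kernel
of $\epsilon_*$ on $\pi_{k-1}^G(\Sigma^\infty_+Y)$. For $k=0$ this kernel is zero
by Theorem~\ref{thm-tomdieck}. For $k=1$ it is the image of
$z_*\epsilon_*-\Id$. By Theorem~\ref{thm-tomdieck} and \eqref{eq-boundary},
that image is generated by the classes
\[ \tr_H^G(\td{z}-\td{y})\ =\ \partial\left(\tr_H^G\td{\gamma_{y,z}}\right)\ . \qedhere \]
\end{proof}

\section{The subquotients}

In this section we fix $n\geq 2$ and find a generator for the first homotopy
global functor of
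\[ Q\ =\ Sp^n/Sp^{n-1}\ . \]
The subspace $Sp^{n-1}(S^V)$ of $Sp^n(S^V)$ consists of the unordered tuples with
at least one coordinate at infinity. So $Q(V)=(S^V)^{\sm n}/\Sigma_n$ is the
one-point compactification of $V^n/\Sigma_n$. We begin with the well-known
description of $Q$ as a suspension spectrum;
compare~\cite{hausmann-ostermayr}.

\begin{construction}
Set
\[ B(V)\ =\ \Big\{(y_1,\dots,y_n)\in V^n\ :\ \sum y_j=0,\ \ \sum|y_j|^2=1\Big\}
\,\big/\,\Sigma_n\ . \]
If $V$ is a $G$-representation, then the sphere in braces is a compact smooth
$(G\times\Sigma_n)$-manifold. It has a finite equivariant CW-structure
\cite{illman}, so its orbit space $B(V)$ is a finite $G$-CW-complex.

A tuple in $V^n$ is uniquely the difference of a constant tuple $(v,\dots,v)$,
given by its barycenter, and a tuple with sum zero. Using polar coordinates for
the latter, we get an $O(V)$-equivariant homeomorphism
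\begin{equation}\label{eq-Q}
 B(V)^\diamond\sm S^V\ \iso\ Q(V)\ ,\qquad
 [t,y]\sm v\ \longmapsto\ [v-ty_1,\dots,v-ty_n]\ .
\end{equation}
For $V\subset W$, the structure map $Q(V)\sm S^{W-V}\to Q(W)$ translates all $n$
points by the same vector, which only moves the barycenter. Under \eqref{eq-Q}
it is therefore the smash product of the inclusion
$B(V)^\diamond\to B(W)^\diamond$ with $S^V\sm S^{W-V}\iso S^W$.

For an $H$-representation $V$ and $y,z\in B(V)^H$ we write
\[ \lambda(y,z)\ =\ [\gamma_{y,z}\sm S^V]\ \in\ \pi_1^H(Q)\ . \]
This class does not change if $y$ moves along a path in $B(V)^H$, or if $V$ is
embedded into a larger representation. Its restriction along a homomorphism
$\alpha$ is given by the same two points, viewed in $B(\alpha^*V)$.

Now we single out two configurations. Let $\nu\subset\mR^n$ be the
$\Sigma_n$-representation of vectors with coordinate sum zero, and let
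\[ d_j\ =\ \frac{1}{\sqrt{n-1}}\Big(e_j-\frac{e_1+\dots+e_n}{n}\Big)\ \in\ \nu\ . \]
Then $\sigma\cdot d_j=d_{\sigma(j)}$, and $d=[d_1,\dots,d_n]$ is a
$\Sigma_n$-fixed point of $B(\nu)$. We also choose, once and for all, a point
$z=[z_1,\dots,z_n]\in B(\mR)$ with distinct coordinates, where $\mR$ has the
trivial action. Viewing both as points of $B(\nu\oplus\mR)$, we define
\[ \lambda_n\ =\ \lambda(d,z)\ \in\ \pi_1^{\Sigma_n}(Q)\ . \]
\end{construction}

\begin{prop}\label{prop-generator}
For every compact Lie group $G$, the group $\pi_0^G(Q)$ is zero, and $\pi_1^G(Q)$
is generated by the classes $\tr_H^G(\alpha^*(\lambda_n))$ for all subgroups
$H\leq G$ and homomorphisms $\alpha:H\to\Sigma_n$.
\end{prop}
\begin{proof}
Any class $x\in\pi_k^G(Q)$, for $k=0$ or $1$, has a representative
\[ f\ :\ S^k\sm S^V\ \to\ B(V)^\diamond\sm S^V\ . \]
We may assume that $V$ contains the trivial representation $\mR$, so that
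$z\in B(V)^G$. For the cofinal set of representations $W\supset V$, the inclusions
$B(V)^\diamond\sm S^W\to B(W)^\diamond\sm S^W=Q(W)$ commute with the structure maps.
They induce homomorphisms
\[ \iota\ :\ \pi_k^H(\Sigma^\infty B(V)^\diamond)\ \to\ \pi_k^H(Q) \]
for all $H\leq G$. These commute with transfers, because transfers are defined by
precomposition. The map $f$ also represents a preimage of $x$ under $\iota$,
and $\iota\td{\gamma_{y,z}}=\lambda(y,z)$. So Lemma~\ref{lemma-loops} shows that
$x=0$ if $k=0$, and that $x$ is an integral linear combination of classes
$\tr_H^G(\lambda(y,z))$ with $y\in B(V)^H$ if $k=1$.

It remains to write $\lambda(y,z)$ as a restriction of $\lambda_n$.
Since $y=[y_1,\dots,y_n]$ is $H$-fixed, $H$ permutes the points $p$ that occur
in $y$ and preserves their multiplicities $m(p)$. So $H$ acts continuously,
through the first coordinate, on the $n$-element set of pairs $(p,r)$ with
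$1\leq r\leq m(p)$. We number these pairs so that the $j$-th has first coordinate
$y_j$, and obtain a homomorphism $\alpha:H\to\Sigma_n$ with
$g\cdot y_j=y_{\alpha(g)(j)}$ for all $g\in H$. The $d_j\in\alpha^*\nu$ are permuted
in the same way, so
\[ \theta\ \longmapsto\
\big[\,(\cos\theta\cdot y_j,\ \sin\theta\cdot d_j)\,\big]_{1\leq j\leq n}\ ,
\qquad 0\leq\theta\leq\pi/2\ , \]
is a path from $y$ to $d$ in $B(V\oplus\alpha^*\nu)^H$. Hence
$\lambda(y,z)=\lambda(d,z)$ in $\pi_1^H(Q)$. Both $d$ and $z$ lie in the
subrepresentation $\alpha^*(\nu\oplus\mR)$ of $V\oplus\alpha^*\nu$, so this class is
$\alpha^*(\lambda_n)$.
\end{proof}

\section{The connecting homomorphism}

In this section we calculate the boundary of $\lambda_n$ and deduce the theorem.
The basepoint of $S^V$ is equivariantly nondegenerate. By the product formula for
NDR-pairs \cite[Appendix]{may}, the inclusion of the fat wedge into $(S^V)^n$ is
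an $(O(V)\times\Sigma_n)$-equivariant h-cofibration. Passing to $\Sigma_n$-orbits
shows that $Sp^{n-1}\to Sp^n$ is levelwise an equivariant h-cofibration.
So for $n\geq 2$ we have an exact sequence of global functors
\begin{equation}\label{eq-sequence}
 \upi_1(Q)\ \xra{\ \partial\ }\ \upi_0(Sp^{n-1})\ \to\ \upi_0(Sp^n)\ \to\ \upi_0(Q)\ .
\end{equation}
We write $i$ for the inclusion of $\mS$ into any of the symmetric products.

\begin{prop}\label{prop-boundary}
In $\pi_0^{\Sigma_n}(Sp^{n-1})$ we have $\partial(\lambda_n)=i_*(t_n)$.
\end{prop}
\begin{proof}
Put $U=\nu\oplus\mR$. Define paths $x_j:\mR\to U$ by $x_j(t)=-t d_j$ for $t\leq 0$
and $x_j(t)=t z_j$ for $t\geq 0$. By \eqref{eq-Q}, the class $\lambda_n$ is
represented by
\[ S^1\sm S^U\ \to\ Q(U)\ ,\qquad
t\sm v\ \longmapsto\ [v-x_1(t),\dots,v-x_n(t)]\ . \]
Choose $\rho>0$ so that the $d_j$ have mutual distance at least $2\rho$, and
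likewise the $z_j$. Applying the homotopy $c_s$ of
Construction~\ref{con-collapse} in every coordinate gives a based equivariant
homotopy of self-maps of $Q(U)=(S^U)^{\sm n}/\Sigma_n$ that starts at the identity.
So $\lambda_n$ is also represented by
\begin{equation}\label{eq-lift}
 t\sm v\ \longmapsto\ [c(v-x_1(t)),\dots,c(v-x_n(t))]\ .
\end{equation}
For $|t|\geq 1$ the open $\rho$-balls around the points $x_j(t)$ are disjoint,
so at most one coordinate of \eqref{eq-lift} is finite. As $n\geq 2$, the map
\eqref{eq-lift} sends these $t$ to the basepoint of $Q(U)$.

On the compact interval $[-1,1]$ the paths $x_j$ are bounded. So formula
\eqref{eq-lift}, with the convention $\infty-x_j(t)=\infty$, defines a continuous map
\[ h\ :\ [-1,1]_+\sm S^U\ \to\ Sp^n(S^U)\ . \]
It is equivariant because $c$ is equivariant and $\Sigma_n$ permutes the points
$x_1(t),\dots,x_n(t)$ for each $t$. By the previous paragraph, both ends of $h$ lie
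in $S^U\subset Sp^{n-1}(S^U)$, and the induced map $\bar h$ represents $\lambda_n$.

The end $h_1$ is the collapse map of the trivial $\Sigma_n$-set
$\{z_1,\dots,z_n\}$. The end $h_{-1}$ is the collapse map of
$\{d_1,\dots,d_n\}\iso\Sigma_n/\Sigma_{n-1}$. So \eqref{eq-boundary} and
\eqref{eq-collapse} give
\[ \partial(\lambda_n)\ =\ [h_1]-[h_{-1}]\ =\
 i_*\left(n\cdot 1-\tr_{\Sigma_{n-1}}^{\Sigma_n}(1)\right)\ . \qedhere \]
\end{proof}

\begin{theorem}\label{thm-main}
\begin{enumerate}[\em (i)]
\item For $n\geq 2$, the morphism $\upi_0(Sp^{n-1})\to\upi_0(Sp^n)$ is surjective,
and its kernel is the global subfunctor generated by $i_*(t_n)$.
\item For $1\leq n\leq\infty$, the morphism $i_*:\mA\to\upi_0(Sp^n)$ is surjective
with kernel $I_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Proposition~\ref{prop-generator}, the last term of \eqref{eq-sequence} is
zero and the first is generated by $\lambda_n$. So the middle morphism is
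surjective, and its kernel is generated by $\partial(\lambda_n)$. This class is
$i_*(t_n)$ by Proposition~\ref{prop-boundary}.

(ii) For $n=1$ there is nothing to prove. If
$\upi_0(Sp^{n-1})=\mA/I_{n-1}$, then (i) gives
$\upi_0(Sp^n)=\mA/(I_{n-1}+I_n)=\mA/I_n$. This settles all finite $n$. Every compact
subset of $Sp^\infty(S^V)$ lies in some $Sp^n(S^V)$, so
\[ \upi_0(Sp^\infty)\ =\ \colim_n\,\upi_0(Sp^n)\ =\ \mA/I_\infty\ . \qedhere \]
\end{proof}

\begin{rk}\label{rk-square}
Although we did not use it, a homotopy pushout square also follows from
\eqref{eq-Q}. The orthogonal space $B$ is Schwede's global classifying space for
the family of non-transitive subgroups of $\Sigma_n$. Let $\Delta:\mS\to Sp^n$ be
the diagonal. Its composite with the projection to $Q=\Sigma^\infty B^\diamond$ is
the inclusion of the apex, so the homotopy fiber of this composite is
$\Sigma^\infty_+B$, mapping to $\mS$ by the projection. The homotopy fiber of
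$Sp^n\to Q$ is $Sp^{n-1}$. Hence $\Sigma^\infty_+B$ is the homotopy pullback of
$\Delta$ and $Sp^{n-1}\to Sp^n$. By stability, $Sp^n$ is a global homotopy pushout of
\[ \mS\ \longleftarrow\ \Sigma^\infty_+B\ \to\ Sp^{n-1}\ . \]
Here the right arrow is only a morphism in the global stable homotopy category,
whereas \cite[Thm.\,3.8]{schwede-symmetric} provides an explicit morphism of
orthogonal spectra.
\end{rk}

\section{Examples}

Calculations for a particular group start from additive generators of $I_n(G)$.
These were found in \cite[Prop.\,4.1]{schwede-symmetric} from the classification
of natural operations; here they come directly out of the proof.

\begin{cor}
The group $\pi_0^G(Sp^n)$ is the quotient of $\mA(G)$ by the subgroup generated by
the classes
\[ [H:K]\cdot\tr_H^G(1)-\tr_K^G(1) \]
for all $K\leq H\leq G$ of finite index $[H:K]\leq n$.
\end{cor}
\begin{proof}
By Propositions~\ref{prop-generator} and~\ref{prop-boundary}, the kernel of the
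surjection from $\pi_0^G(Sp^{m-1})$ to $\pi_0^G(Sp^m)$ is additively generated by
the images of the classes $\tr_H^G(\alpha^*(t_m))$. So $I_n(G)$ is generated by
these classes for finite $m\leq n$, that is, by the classes
$\tr_H^G(|T|\cdot 1-[T])$ for finite $H$-sets $T$ with at most $n$ elements.
This expression is additive in $T$, so the orbits $T=H/K$ suffice.
\end{proof}

\begin{eg}
Let $G$ be cyclic of prime order $p$. Then $\mA(G)$ has the basis $1$ and $[G]$.
There are no relations for $n<p$, and for $n\geq p$ the only relation is
$[G]=p\cdot 1$. So $\pi_0^G(Sp^n)$ is $\mZ^2$ in the first case and $\mZ$ in the
second. The homotopy $h$ of Proposition~\ref{prop-boundary} shows where the
threshold comes from: the $p$ points of a free orbit must all meet at the origin
before they can separate as fixed points, and this takes $p$ coordinates.
\end{eg}

Further calculations, including examples with torsion and groups of positive
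dimension, can be found in \cite[Sec.\,4]{schwede-symmetric}.

\end{document}
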